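\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\title{A characterization of warped cones with geometric property (T)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qustn}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\Alg}{\mathcal A}
\newcommand{\II}{\mathcal I}
\newcommand{\UU}{\mathcal U}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Fix}{\operatorname{Fix}}

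\begin{document}
\maketitle

\begin{abstract}
Let a finitely generated group act by Lipschitz homeomorphisms on a compact connected Riemannian manifold. We prove that the discretized warped cone has geometric property (T) if and only if the action has spectral gap, its orbit equivalence relation has property (T), and it preserves no non-zero measurable field of positive semidefinite quadratic forms. Neither freeness nor an invariant measure is assumed.

Consequently, geometric property (T) fails for all isometric actions, and for all Lipschitz actions in dimension at most two.

We also construct two free actions whose warped cones have geometric property (T). One is real-analytic and preserves volume. In the other, the acting group does not have Kazhdan's property (T).
\end{abstract}

\tableofcontents

\section{Introduction}

Willett and Yu \cite{WY12,WY14} defined geometric property (T) by requiring the Laplacian of a bounded geometry space to have a spectral gap in all representations of its translation algebra. For a sequence of finite graphs, this strengthens expansion and obstructs the maximal coarse Baum--Connes conjecture. The basic examples are the box spaces of residually finite Kazhdan groups.

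Roe's warped cones \cite{Roe} are another source of expanders. By a theorem of Vigolo \cite{Vig}, the levels of the warped cone of a volume-preserving Lipschitz action on a compact manifold form an expander exactly when the action has spectral gap. Winkel extended geometric property (T) to non-discrete spaces and raised the corresponding question for this property.

\begin{qustn}[{\cite[Question~11.2]{Win}}]\label{question}
Does every ergodic action of a Kazhdan group by diffeomorphisms of a compact Riemannian manifold give a warped cone with geometric property (T)?
\end{qustn}

Deng and Toyota \cite{DT} found counterexamples among translation actions on compact Lie groups. The strongest subsequent results known to us are due to Toyota.

\begin{thm}[{\cite[Theorems~1.3--1.5]{Toy}}]\label{toyota}
Consider actions of finitely generated groups on compact Riemannian manifolds.
\begin{enumerate}[(1)]
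\item No free isometric action has a warped cone with geometric property (T).
\item For $m\geq3$, the warped cone of $SL_m(\Z)\curvearrowright\mathbb T^m$ has geometric property (T).
\item If a free volume-preserving Lipschitz action has a warped cone with geometric property (T), then the group is Kazhdan.
\end{enumerate}
\end{thm}

Our main result decides geometric property (T) for every Lipschitz action. Throughout the paper, $M$ is a compact connected Riemannian manifold of dimension $m\geq1$, possibly with boundary, and $\mu$ is its normalized volume. The group $G$ has a finite symmetric generating set $S$ and acts on $M$ by Lipschitz homeomorphisms. The derivatives $D_xg$ exist almost everywhere by Rademacher's theorem.

\begin{thm}\label{main}
For any sequence of scales $t_n\to\infty$, the warped cone of $G\curvearrowright M$ has geometric property (T) if and only if the following three conditions hold.
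\begin{enumerate}[(i)]
\item The action has spectral gap: there is $C>0$ such that
\[
\Big\|f-\int f\,d\mu\Big\|_2^2\leq C\sum_{s\in S}\|f\circ s-f\|_2^2\qquad\text{for all }f\in L^2(M,\mu).
\]
\item The orbit equivalence relation of $G\curvearrowright(M,\mu)$ has property (T) in the sense of Zimmer.
\item Every measurable field of positive semidefinite quadratic forms $q_x$ on $T_xM$ with $q_{gx}\circ D_xg=q_x$ almost everywhere, for all $g\in G$, vanishes almost everywhere.
\end{enumerate}
In particular, the answer does not depend on the scales.
\end{thm}

We refer to these conditions as (i), (ii) and (iii), and call a field as in (iii) an \emph{invariant form}. An invariant Riemannian metric is a very special invariant form. We thus obtain a strengthening of Theorem~\ref{toyota}(1), and also an obstruction that depends only on the dimension.

\begin{cor}\label{negative}
The warped cone fails to have geometric property (T) in each of the following cases.
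\begin{enumerate}[(1)]
\item The action is isometric. More generally, there is a non-constant equivariant Lipschitz map from $M$ to a Riemannian manifold on which $G$ acts isometrically.
\item The dimension of $M$ is $1$ or $2$.
\end{enumerate}
\end{cor}

The dimension bound is sharp by Theorem~\ref{toyota}(2). For volume-preserving actions, Theorem~\ref{main} identifies the hypothesis missing from Question~\ref{question}, and it contains Theorem~\ref{toyota}(3).

\begin{cor}\label{pmp}
Suppose that the action preserves $\mu$ and is essentially free. Then the warped cone has geometric property (T) if and only if $G$ is Kazhdan, the action is ergodic, and there is no non-zero invariant form.
\end{cor}

The torus action in Theorem~\ref{toyota}(2) is not free. Moreover, Theorem~\ref{toyota}(3), which settles the measure-preserving case of \cite[Question~11.6]{Win}, leaves open whether an invariant measure is needed. Our last result addresses both points.

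\begin{thm}\label{examples}
Each of the following exists and has a warped cone with geometric property (T):
\begin{enumerate}[(1)]
\item a free, real-analytic, volume-preserving action of a lattice in $SL_3(\R)$ on a closed $8$-manifold;
\item a free Lipschitz action on $S^7\times S^1$ of a finitely generated group without Kazhdan's property (T).
\end{enumerate}
\end{thm}

We do not know whether an action as in (2) can be smooth.

As in \cite{DT,Toy}, we separate the group direction from the local direction. Conditions (i) and (ii) control the first. For the second, we attach to each $G$-invariant vector an invariant family of measures on $T^*M$, and (iii) forces these measures onto the zero section. This step adapts semiclassical measures \cite{Ger} and the classical spectral proof of relative property (T) for semidirect products \cite{Bur,BHV}. Related criteria for Popa's rigidity of homogeneous actions, in terms of the projectivized tangent space, are due to Ioana and Shalom \cite{IS} and Bouljihad \cite{Bou}. For the converse, we construct states from cocycles and Gaussian kernels. Connections between geometric and measured property (T) for graph sequences were studied by Alekseev and Drigalla \cite{AD}.

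\section{Preliminaries on warped cones and geometric property (T)}

Identities between measurable objects hold almost everywhere, and inner products are linear in the first variable. Representations of $*$-algebras are unital and are suppressed from the notation. Constants denoted by $C$ never depend on the level $n$, the representation or the cocycle under consideration.

\subsection{Warped cones}

Let $d$ be the Riemannian distance, and let $B_r(x)$ denote its closed balls.

\begin{dfn}
Let $\delta_n$ be the largest metric on $M$ such that $\delta_n\leq t_nd$ and $\delta_n(x,sx)\leq1$ for all $x\in M$ and $s\in S$. The (discretized) \emph{warped cone} is $X=\bigsqcup_n(M,\delta_n)$, with infinite distance between different levels.
\end{dfn}

A chain of bounded $\delta_n$-length uses boundedly many generators, and these are bi-Lipschitz. Hence for each $R$ there are $R'$ and a finite set $F\subseteq G$ such that, for all $n$ and $x$,
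\begin{equation}\label{balls}
\{y:\delta_n(x,y)\leq R\}\subseteq\bigcup_{g\in F}gB_{R'/t_n}(x).
\end{equation}

Changing the scales by bounded factors does not affect the coarse structure, so we assume that $t_n^m$ is a positive integer. By \cite{GL}, for all large $N$ a connected Ahlfors $m$-regular space of finite measure has a partition into $N$ sets of equal measure and diameter $O(N^{-1/m})$. We can therefore partition the $n$-th level into \emph{cells} of measure $t_n^{-m}$ and $d$-diameter at most $C/t_n$. Choose a point $z$ in each cell, call this cell $C_z$, and let $Z\subseteq X$ be the set of chosen points. By \eqref{balls} and a volume count, a ball of radius $R$ in $X$ meets a number of cells bounded in terms of $R$. So $Z$ has bounded geometry and is coarsely equivalent to $X$.

Let $\C_u[Z]$ be the algebra of bounded $Z\times Z$ matrices of finite propagation. In a representation $\HH$, the space $\HH_c$ of \emph{constant vectors} consists of the vectors killed by all matrices with vanishing row sums.

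\begin{dfn}\label{defT}
The space $Z$ has \emph{geometric property (T)} if there are $a_1,\dots,a_k\in\C_u[Z]$ with vanishing row sums such that
\begin{equation}\label{gap}
\dist(\xi,\HH_c)^2\leq\sum_{i=1}^k\|a_i\xi\|^2
\end{equation}
for every representation $\HH$ and every $\xi\in\HH$.
\end{dfn}

This restates the equivalent definitions of \cite[Section~3]{WY14}. To pass from their formulation to this one, split a generating controlled set into finitely many partial translations $v_i$, and take multiples of $v_i-v_iv_i^*$. Geometric property (T) is a coarse invariant, and $X$ has it in Winkel's sense if and only if $Z$ has it \cite{WY14,Win}.

\subsection{Laplacians and constant vectors}

Let $\Alg$ be the $*$-algebra of bounded sequences $a=(a_n)$ of operators on $L^2(M,\mu)$ such that $a_n$ has $\delta_n$-propagation bounded independently of $n$. This is the algebra $\C_{\mathrm{cs}}[X]$ of \cite{Win,Toy}. We call $a$ \emph{local} if the same holds with $t_nd$ in place of $\delta_n$. We call $K\in\Alg$ a \emph{kernel operator} if
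\[
K_nf(x)=\int K_n(x,y)f(y)\,d\mu(y)\quad\text{with}\quad|K_n(x,y)|\leq Ct_n^m .
\]
Kernel operators form a $*$-subalgebra of $\Alg$.

The algebra $\Alg$ contains all bounded sequences of multiplication operators. It also contains
\begin{gather*}
T_gf=f\circ g^{-1},\qquad
P_{R,n}f(x)=\frac1{\mu(B_{R/t_n}(x))}\int_{B_{R/t_n}(x)}f\,d\mu,\\
L_{R,n}f(x)=t_n^m\int_{B_{R/t_n}(x)}(f(x)-f(y))\,d\mu(y).
\end{gather*}
Here $L_R$ is the local Laplacian of \cite{DT}. The operators $T_g$ need not be unitary. If $J_g$ is the Jacobian of $g$ with respect to $\mu$, then $T_g^*=J_gT_{g^{-1}}$.

Let $p\in\Alg$ be the projection onto the functions that are constant on cells. Then $p\Alg p=\C_u[Z]$, and this corner consists of kernel operators. Put
\[
\II=\{a\in\Alg:a_n1=0\text{ for all }n\}.
\]
Since the cells of one level have equal measure, $p\II p$ is the set of matrices with vanishing row sums. We write $a\preceq b$ if $b-a$ is a finite sum of elements $c^*c$ with $c\in\Alg$. Such an inequality holds in every representation.

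\begin{lem}\label{squares}
Let $(a_z)_{z\in Z}$ be uniformly bounded positive operators, with $a_z$ supported on $B_z\times B_z$, where $B_z\subseteq X$ is the ball of a fixed radius about $z$. Then $\sum_za_z\succeq0$. If $a_z=pa_zp$ for all $z$, then $\sum_za_z$ is a finite sum of Hermitian squares in $p\Alg p$.
\end{lem}

\begin{proof}
Colour $Z$ with finitely many colours so that balls of the same colour are disjoint. Let $c_j$ be the sum of the $a_z^{1/2}$ over the points of colour $j$. Then $\sum_za_z=\sum_jc_j^*c_j$.
\end{proof}

For $a\in\Alg$, we have $a^*a=\sum_za^*1_{C_z}a$ and $a^*1_{C_z}a\leq\|a\|^21_{B_z}$ for balls of a suitable radius. So $a^*a\preceq C$ for some scalar $C$, and $pa^*ap$ is a sum of Hermitian squares in $p\Alg p$. It follows that a positive functional $\omega$ on $p\Alg p$ extends to the positive functional $a\mapsto\omega(pap)$ on $\Alg$, and that the associated GNS representation is by bounded operators. In particular, every cyclic representation of $\C_u[Z]$ has the form $p\HH$ for a representation $\HH$ of $\Alg$.

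\begin{lem}\label{criterion}
For a representation $\HH$ of $\Alg$, the space $\HH_c=\{\xi:\II\xi=0\}$ equals the space of constant vectors of $p\HH$. The warped cone has geometric property (T) if and only if there are $a_1,\dots,a_k\in\II$ such that \eqref{gap} holds in all representations of $\Alg$.
\end{lem}

\begin{proof}
We have $1-p\in\II$. For $a\in\II$ and $\xi\in p\HH$, we have $pa^*ap\in p\II p$ and $\|a\xi\|^2=\langle pa^*ap\,\xi,\xi\rangle$. This proves the first assertion.

If $Z$ has geometric property (T), adjoin $1-p$ to the matrices of Definition~\ref{defT}. Conversely, given $a_1,\dots,a_k\in\II$, put $a=\sum_ipa_i^*a_ip$. Then $\dist(\xi,\HH_c)^2\leq\langle a\xi,\xi\rangle$ in all cyclic representations of $\C_u[Z]$, and hence in all of its representations. So $\|\xi\|\leq\|a\xi\|$ for $\xi\perp\HH_c$, and Definition~\ref{defT} is satisfied by the single matrix $a$.
\end{proof}

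\begin{lem}\label{decompose}\leavevmode
\begin{enumerate}[(1)]
\item Every $a\in\Alg$ is a finite sum $\sum_gb_gT_g$ with $b_g$ local. If $a$ is a kernel operator, the $b_g$ can be taken to be kernel operators.
\item If $b\in\II$ is local, then $b^*b\preceq2\|b\|^2L_R$ for some $R$.
\item A vector fixed by all $T_g$ and killed by all $L_R$ is constant.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For balls $B_z$ of a suitable radius, $a1_{C_z}=1_{B_z}a1_{C_z}$. By \eqref{balls}, there are partitions $B_z=\bigsqcup_{g\in F}B_{z,g}$ with $B_{z,g}\subseteq gB_{R'/t_n}(z)$. The operator $a_g=\sum_z1_{B_{z,g}}a1_{C_z}$ is bounded because the $B_z$ have bounded overlap. Take $b_g=a_gT_g^{-1}$.

(2) Choose $R$ so that $1_{C_z}b=1_{C_z}b1_{B_{R/t_n}(x)}$ whenever $x\in C_z$. We have $bf=b(f-f(x))$, and averaging over $x\in C_z$ gives
\[
\|1_{C_z}bf\|^2\leq\|b\|^2\,t_n^m\int_{C_z}\int_{B_{R/t_n}(x)}|f(y)-f(x)|^2\,d\mu(y)\,d\mu(x).
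\]
The differences of the two sides are the quadratic forms of operators as in Lemma~\ref{squares}. Their sum is $2\|b\|^2L_R-b^*b$.

(3) By (1), each $a\in\II$ can be written as
\begin{equation}\label{ideal}
a=\sum_gb_g(T_g-1)+b,
\end{equation}
where $b=\sum_gb_g$ is local and belongs to $\II$. Now apply (2).
\end{proof}

\subsection{Cocycles and invariant forms}

By a \emph{cocycle} we mean a unitary cocycle of the orbit equivalence relation. This is a measurable map $c:G\times M\to U(\KK)$, with $\KK$ a separable Hilbert space, such that $c(gh,x)=c(g,hx)c(h,x)$ and $c(g,x)=1$ for almost every $x\in\Fix(g)$. It defines operators on the space of sections $L^2(M,\KK)$ by
\[
(T^c_g\xi)(gx)=c(g,x)\xi(x).
\]
They satisfy $(T_g^c)^*=J_gT^c_{g^{-1}}$. A section is \emph{invariant} if all $T^c_g$ fix it, and it is a \emph{unit section} if $\|\xi(x)\|=1$ almost everywhere.

Condition (i) implies ergodicity. For an ergodic action, condition (ii) says the following \cite{Zim81,Ana}: if a cocycle has unit sections $\xi^j$ with $\|T_g^c\xi^j-\xi^j\|\to0$ for all $g$, then it has a non-zero invariant section.

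\begin{lem}\label{uniform}
Assume (i) and (ii). There is $C$ such that, for every cocycle $c$ and every section $\xi$, some invariant section $\zeta$ satisfies
\begin{equation}\label{cocyclegap}
\|\xi-\zeta\|^2\leq C\sum_{s\in S}\|T_s^c\xi-\xi\|^2 .
\end{equation}
\end{lem}

\begin{proof}
By ergodicity, an orthonormal basis $(\zeta_i)$ of the space of invariant sections is pointwise orthonormal. On sections $\sum_if_i\zeta_i$, the estimate follows from (i). The pointwise orthogonal complement of the $\zeta_i$ is an invariant field of constant dimension, and so defines a cocycle without non-zero invariant sections.

If the lemma fails, we therefore find such cocycles $c_j$ and sections $\xi^j$ of norm one with $\|T_s^{c_j}\xi^j-\xi^j\|\to0$ for $s\in S$. By (i), the functions $x\mapsto\|\xi^j(x)\|$ tend to $1$ in $L^2$. Pointwise normalization then gives almost invariant unit sections for $\bigoplus_jc_j$. This contradicts (ii).
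\end{proof}

The next lemma produces a covariance form without any moment assumption. Its proof uses a variant of simplicial depth \cite{Liu}.

\begin{lem}\label{depth}
There is a $GL_m(\R)$-equivariant Borel map $\nu\mapsto q_\nu$ from probability measures on $(\R^m)^*\setminus\{0\}$ to non-zero positive semidefinite forms on $\R^m$.
\end{lem}

\begin{proof}
Let $\eta_1,\dots,\eta_m$ be independent with law $\nu$, and let $D(\eta)$ be the probability that $\eta\in\sum_i[-1,1]\eta_i$. Then $D(\eta)\to0$ as $\eta\to\infty$. Any $m+1$ covectors satisfy a non-trivial linear relation, and one with the largest coefficient in absolute value is a combination of the others with coefficients in $[-1,1]$. By symmetry, $\int D\,d\nu\geq1/(m+1)$. So $A=\{D\geq1/(2m+2)\}$ is bounded and $\nu(A)>0$. Put $q_\nu(v)=\int_A\eta(v)^2\,d\nu(\eta)$.
\end{proof}

\subsection{Rescaled coordinates}

Cover $M$ by finitely many closed coordinate cubes. In each cube, replace the first coordinate by the integral of the density of $\mu$ in that direction. This turns $\mu$ into Lebesgue measure. After removing boundaries and overlaps, we have finitely many disjoint open \emph{pieces} of full total measure, each with a smooth bi-Lipschitz volume-preserving chart. Translate their images to lie at positive distance from each other, and identify the union of the pieces with the resulting bounded open set $\Omega\subseteq\R^m$.

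Then $d(x,y)\leq C|x-y|$ on $\Omega$, and $|x-y|\leq Cd(x,y)$ on each piece. In these coordinates, $D_xg$ stays in a compact subset of $GL_m(\R)$ for each fixed $g$, and $J_g(x)=|\det D_xg|$.

At level $n$, write $x_v=x+v/t_n$. For a local kernel operator $K$, put
\[
\widetilde K_n(x,v)=t_n^{-m}K_n(x,x_v)
\]
if $x$ and $x_v$ lie in the same piece, and $\widetilde K_n(x,v)=0$ otherwise. These functions are uniformly bounded and vanish for $|v|$ larger than a constant. For $x$ outside a set whose measure tends to zero,
\[
K_nf(x)=\int\widetilde K_n(x,v)f(x_v)\,dv .
\]
The exceptional sets contribute $o(1)$ to the integrals below, whose integrands are uniformly bounded, and we discard them without further mention.

\begin{lem}\label{composition}
Let $\theta_n$ be $\R^k$-valued measurable maps on a finite measure space, defined outside sets whose measure tends to zero. Suppose that $\theta_n\to\theta$ in measure and that the image measures are bounded by a fixed multiple of Lebesgue measure. If maps $f_n$ from $\R^k$ to a separable metric space converge locally in measure to $f$, then $f_n\circ\theta_n\to f\circ\theta$ in measure.
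\end{lem}

\begin{proof}
The image measure of $\theta$ obeys the same bound. Outside sets of small measure, $\theta$ and $\theta_n$ take values in a fixed ball for large $n$. The bound allows us to replace $f_n$ by $f$. By Lusin's theorem, it also allows us to restrict to a compact set on which $f$ is continuous. There the claim follows from uniform continuity.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection{The conditions are sufficient}

Assume (i), (ii) and (iii). For a representation $\HH$ of $\Alg$, let $\HH^G$ be the space of vectors fixed by all $T_g$. We show that there is a uniform gap above $\HH^G$, and then that $P=P_1$ maps $\HH^G$ into $\HH_c$.

We begin with a quantitative form of the uniqueness of invariant means under spectral gap (compare \cite{Ros}).

\begin{lem}\label{mean}
Let $f=(f_n)$ be a bounded sequence of real functions with $\int f_n\,d\mu=0$. For every vector $\xi$ in every representation of $\Alg$,
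\[
|\langle f\xi,\xi\rangle|\leq C\sup_n\|f_n\|_\infty\,\|\xi\|\sum_{s\in S}\|T_s\xi-\xi\| .
\]
\end{lem}

\begin{proof}
Apply (i) to the indicators of the sets $\{u>\tau\}$ and integrate over $\tau$. This gives
\[
\Big\|u-\int u\,d\mu\Big\|_1\leq C\sum_s\|T_su-u\|_1
\]
for real $u\in L^1(M)$. Hence $(T_su-u)_{s}\mapsto\int f_nu\,d\mu$ is a well-defined functional on a subspace of $\bigoplus_sL^1(M)$, of norm at most $C\|f_n\|_\infty$. By the Hahn--Banach theorem, there are functions $h_{s,n}$ with $\|h_{s,n}\|_\infty\leq C\|f_n\|_\infty$ and
\[
f_n=\sum_s\big(J_s\cdot(h_{s,n}\circ s)-h_{s,n}\big).
\]
In $\Alg$, this reads $f=\sum_s(T_s^*h_sT_s-h_s)$. The estimate follows, since $T_s^*T_s=J_s$ bounds the norm of $T_s$ in all representations.
\end{proof}

\begin{prop}\label{groupgap}
In every representation of $\Alg$, we have
\[
\dist(\xi,\HH^G)^2\leq C\sum_{s\in S}\|T_s\xi-\xi\|^2 .
\]
\end{prop}

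\begin{proof}
Let $\mathcal M$ be the $*$-algebra generated by the $T_g$ and by $L^\infty(M)$, embedded as constant sequences. Let $\HH_a$ consist of the vectors $\xi$ such that $1_{A_j}\xi\to0$ whenever $\mu(A_j)\to0$. This is a closed $\mathcal M$-invariant subspace. It suffices to prove the estimate on $\HH_a$ and on $\HH_a^\perp$.

The space $\HH_a$ is a direct sum of cyclic representations of $\mathcal M$. Each of them is separable, and $L^\infty(M)$ acts normally on it. By ergodicity the spectral multiplicity is constant, so a non-zero summand is isomorphic to some $L^2(M,\KK)$. The unitaries $T_gJ_g^{-1/2}$ implement the action of $G$ on $L^\infty(M)$. By the usual disintegration, $T_g=T_g^c$ for a measurable map $c$ satisfying the cocycle identity. The relation $T_g1_{\Fix(g)}=1_{\Fix(g)}$ holds in $\Alg$, so $c(g,x)=1$ on $\Fix(g)$. Lemma~\ref{uniform} now gives the estimate.

Let $\xi\in\HH_a^\perp$. Choose sets $A_j$ with $\mu(A_j)\to0$ such that $\|1_{A_j}\xi\|$ tends to the largest possible limit. By maximality, $\|1_{B_j\setminus A_j}\xi\|\to0$ whenever $\mu(B_j)\to0$, and $(1_{A_j}\xi)_j$ is Cauchy. If $\xi'$ is its limit, then $\xi-\xi'$ lies in both $\HH_a$ and $\HH_a^\perp$. Thus $1_{A_j}\xi\to\xi$. Lemma~\ref{mean}, applied to $1_{A_j}-\mu(A_j)$, gives $\|\xi\|\leq C\sum_s\|T_s\xi-\xi\|$ in the limit.
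\end{proof}

We say that a local kernel operator $K$ has \emph{symbol} $k$ if $\widetilde K_n\to k$ in measure on $\Omega\times\R^m$. Every bounded measurable function $k$ that vanishes for large $|v|$ is a symbol: take $K_n(x,y)=t_n^mk(x,t_n(y-x))$. The operators $P_R$ have symbols, namely the normalized indicators of the Riemannian $R$-balls in the tangent spaces.

\begin{lem}\label{symbols}
Let $K$ and $K'$ have symbols $k$ and $k'$.
\begin{enumerate}[(1)]
\item We have $\iint|K_n|\,d\mu\,d\mu\to\|k\|_1$, and $K_n1\to\int k(\cdot,v)\,dv$ in measure.
\item The symbol of $K^*$ is $k^*(x,v)=\overline{k(x,-v)}$. The symbol of $KK'$ is the convolution $k*k'$ in the variable $v$.
\item If uniformly bounded functions $f_n$ converge in measure to $f$, then $(f_nK_n)_n$ has symbol $fk$.
\item The symbol of $T_g^*KT_g$ is $J_g(x)^2k(gx,D_xg\,v)$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1) and (3) follow from bounded convergence. Outside the discarded sets, the rescaled kernels of $K^*$ and $KK'$ are
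\[
\overline{\widetilde K_n(x_v,-v)}\qquad\text{and}\qquad\int\widetilde K_n(x,w)\widetilde K'_n(x_w,v-w)\,dw .
\]
So (2) follows from Lemma~\ref{composition}.

The kernel of $T_g^*KT_g$ is $J_g(x)J_g(y)K_n(gx,gy)$. Its rescaling is
\[
J_g(x)J_g(x_v)\widetilde K_n(\theta_n(x,v)),\qquad\theta_n(x,v)=\big(gx,\;t_n(g(x_v)-gx)\big).
\]
The map $\theta_n$ is conjugate to $g\times g$ by $(x,v)\mapsto(x,x_v)$, so it distorts measure by a bounded factor. By Rademacher's theorem, $\theta_n(x,v)\to(gx,D_xg\,v)$ almost everywhere. Lemma~\ref{composition} gives (4).
\end{proof}

\begin{prop}\label{smoothing}
In every representation of $\Alg$, we have $P\HH^G\subseteq\HH_c$.
\end{prop}

\begin{proof}
Let $e_n\in\Alg$ be the central projection onto the $n$-th level. We can treat each $e_n\HH$ and their common orthogonal complement separately.

The space $e_n\HH$ is a representation of the $C^*$-algebra $B(L^2(M))$. If $E$ is the projection onto the constant functions, (i) says that $1-E\leq C\sum_s(T_s-1)^*(T_s-1)$. So an invariant vector satisfies $\xi=E\xi$. It is then constant, and $P\xi=\xi$.

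Now suppose that all $e_n$ act as zero, and let $\xi\in\HH^G$ be a unit vector. Lemma~\ref{mean} shows that $\langle h\xi,\xi\rangle\leq\limsup_n\int h_n\,d\mu$ for every bounded sequence $h$ of non-negative functions. We claim that every kernel operator satisfies
\begin{equation}\label{Lone}
|\langle K\xi,\xi\rangle|\leq\limsup_n\iint|K_n|\,d\mu\,d\mu .
\end{equation}
Put $h_n(x)=\int(|K_n(x,y)|+|K_n(y,x)|)\,d\mu(y)$, and write $K_n=\epsilon_n|K_n|$ with $|\epsilon_n|=1$. The quadratic form of $h_n-K_n-K_n^*$ is
\[
\iint|K_n(x,y)|\,|f(x)-\epsilon_n(x,y)f(y)|^2\,d\mu(y)\,d\mu(x).
\]
Splitting the integral over $x$ into cells and using Lemma~\ref{squares}, we get $K+K^*\preceq h$. Multiplying $K$ by a suitable scalar of modulus one gives \eqref{Lone}.

By \eqref{Lone} and Lemma~\ref{symbols}(1), if $K$ has symbol $k$, then $\langle K\xi,\xi\rangle$ depends only on $k$ and has modulus at most $\|k\|_1$. Hence there is $\psi\in L^\infty(\Omega\times\R^m)$ such that
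\[
\langle K\xi,\xi\rangle=\iint k(x,v)\psi(x,v)\,dv\,dx .
\]
Lemma~\ref{symbols}(2) shows that $\iint(k^**k)\psi\geq0$. Take $k(x,v)=1_A(x)f(v)$, with $f$ in a countable $L^1$-dense subset of $C_c(\R^m)$. We find that $\psi(x,\cdot)$ is of positive type for almost every $x$. By Bochner's theorem,
\[
\psi(x,v)=\int e^{i\eta(v)}\,d\nu_x(\eta)
\]
almost everywhere, for a measurable family of finite positive measures $\nu_x$ on $(\R^m)^*$.

Since $\langle T_g^*KT_g\xi,\xi\rangle=\langle K\xi,\xi\rangle$, Lemma~\ref{symbols}(4) and a change of variables give $\psi(gx,D_xg\,v)=\psi(x,v)$. So $\nu_x$ is the image of $\nu_{gx}$ under $\eta\mapsto\eta\circ D_xg$. On the invariant set where $\nu_x$ is not concentrated at $0$, normalize its restriction to $(\R^m)^*\setminus\{0\}$ and apply Lemma~\ref{depth}. Extending by zero gives an invariant form, so by (iii) this set is null. Therefore $\psi(x,v)$ does not depend on $v$.

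Suppose that $K\in\II$ has symbol $k$. Then $\int k(x,v)\,dv=0$ for almost every $x$. The same is true of $k^**k$, so
\[
\|K\xi\|^2=\iint(k^**k)\psi=0 .
\]
By Lemma~\ref{symbols}, this applies to $T_g^{-1}PT_g-P=J_g^{-1}T_g^*PT_g-P$. It also applies to $L_RP=\phi_R(P-P_RP)$, where the functions $\phi_{R,n}(x)=t_n^m\mu(B_{R/t_n}(x))$ are uniformly bounded and converge pointwise on $\Omega$. Thus $P\xi$ is fixed by all $T_g$ and killed by all $L_R$. It is constant by Lemma~\ref{decompose}(3).
\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem~\ref{main}]
Let $\xi_0$ be the projection of $\xi$ onto $\HH^G$. The norm of $P$ is bounded independently of the representation. Propositions~\ref{groupgap} and~\ref{smoothing} therefore give
\[
\dist(\xi,\HH_c)^2\leq\|\xi-P\xi_0\|^2\leq2\|(1-P)\xi\|^2+C\sum_{s\in S}\|(T_s-1)\xi\|^2 .
\]
Since $1-P$ and $T_s-1$ belong to $\II$, Lemma~\ref{criterion} applies.
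\end{proof}

\subsection{The conditions are necessary}

In this subsection, none of (i), (ii), (iii) is assumed. Fix a cocycle $c$, a unit section $\xi$, and an invariant form $q$, which may be zero. Write
\[
\xi_g(x)=(T^c_{g^{-1}}\xi)(x)=c(g,x)^{-1}\xi(gx).
\]
Enumerate $G$. Given $x,y\in M$, let $a$ be the first element of $G$ such that $d(x,a^{-1}y)\leq t_n^{-1/2}$, and put
\[
\psi_n(x,y)=\langle\xi_a(x),\xi(x)\rangle\exp\big(-q_x(t_n(a^{-1}y-x))\big).
\]
If there is no such $a$, or if $x$ or $a^{-1}y$ lies outside $\Omega$, put $\psi_n(x,y)=0$. Thus $|\psi_n|\leq1$. The next lemma shows that these kernels are asymptotically locally positive definite, whatever the stabilizers are.

\begin{lem}\label{twopoint}
For all $g,h\in G$,
\[
\psi_n\big(g(u_v),h(u_w)\big)\longrightarrow\langle\xi_h(u),\xi_g(u)\rangle\,e^{-q_u(w-v)}
\]
locally in measure on the set of $(u,v,w)\in\Omega\times\R^m\times\R^m$.
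\end{lem}

\begin{proof}
Keep $v$ and $w$ in a bounded set. Put $x=g(u_v)$, $x'=g(u_w)$, $y=h(u_w)$ and $b=hg^{-1}$. Then $b^{-1}y=x'$ and $d(x,x')=O(1/t_n)$. So for large $n$, the element $a$ selected for $(x,y)$ exists and is one of the finitely many elements up to $b$ in the enumeration.

For fixed $(u,v,w)$, both $x$ and $x'$ tend to $gu$, while $d(x,a^{-1}bx')\leq t_n^{-1/2}$. Hence $a^{-1}b$ fixes $gu$ for large $n$. Apply Lemma~\ref{composition} to the indicators of the finitely many possible sets $\Fix(a^{-1}b)$. It shows that, outside a set of triples whose measure tends to zero, $a^{-1}b$ also fixes $x$ and $x'$. For the remaining triples, $\xi_a(x)=\xi_b(x)$ and $a^{-1}y=x'$, so
\[
\psi_n(x,y)=\langle\xi_b(x),\xi(x)\rangle\exp\big(-q_x(t_n(x'-x))\big).
\]
By Lemma~\ref{composition} and the cocycle identity, the first factor converges in measure to $\langle\xi_b(gu),\xi(gu)\rangle=\langle\xi_h(u),\xi_g(u)\rangle$. Also $q_x\to q_{gu}$ in measure, and $t_n(x'-x)\to D_ug\,(w-v)$ almost everywhere. The invariance of $q$ completes the proof.
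\end{proof}

Fix a non-principal ultrafilter $\UU$. Define a linear functional on kernel operators by
\[
\varphi(K)=\lim_{\UU}\iint K_n(x,y)\psi_n(x,y)\,d\mu(x)\,d\mu(y).
\]
By Lemma~\ref{decompose}(1), every kernel operator is a finite sum $K=\sum_gK^gT_{g^{-1}}$, where the $K^g$ are local kernel operators.

\begin{prop}\label{state}
For any such decomposition, put $\Xi_n(u,v)=\sum_g\widetilde K^g_n(u,v)\xi_g(u)$. Then
\begin{equation}\label{formula}
\varphi(K^*K)=\lim_{\UU}\int_\Omega\iint\langle\Xi_n(u,w),\Xi_n(u,v)\rangle\,e^{-q_u(w-v)}\,dv\,dw\,du\;\geq0 .
\end{equation}
\end{prop}

\begin{proof}
The kernel of $K_n^*K_n$ is $\int\overline{K_n(u,x)}K_n(u,y)\,du$. Outside the discarded sets, $K_nf(u)=\sum_g\int\widetilde K^g_n(u,v)f(g(u_v))\,dv$. Hence
\[
\varphi(K^*K)=\lim_{\UU}\sum_{g,h}\int_\Omega\iint\overline{\widetilde K_n^g(u,v)}\,\widetilde K_n^h(u,w)\,\psi_n\big(g(u_v),h(u_w)\big)\,dv\,dw\,du .
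\]
The integrands are uniformly bounded and supported in a fixed bounded set. So Lemma~\ref{twopoint} gives the equality in \eqref{formula}. The inequality holds because $e^{-q_u}$ is a positive definite function on $\R^m$.
\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem~\ref{main}]
Suppose that the warped cone has geometric property (T).

\emph{Condition (i).} Apply Lemma~\ref{criterion} to the representation $a\mapsto a_n$ on $L^2(M)$, whose constant vectors are the constant functions. By \eqref{ideal} and Lemma~\ref{decompose}(2), there are $C$ and $R$ such that
\[
\Big\|f-\int f\,d\mu\Big\|_2^2\leq C\sum_s\|T_sf-f\|_2^2+C\langle L_{R,n}f,f\rangle
\]
for all $n$ and $f$. For continuous $f$, the last term tends to zero as $n\to\infty$. Condition (i) follows by density. In particular, the action is ergodic.

\emph{A common estimate.} Let $\xi^j$ be almost invariant unit sections for a cocycle $c$. Let $q^j$ be invariant forms tending to zero almost everywhere, and let $\varphi_j$ be the associated functionals. For fixed $g$ and $h$,
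\[
\langle\xi^j_h(u),\xi^j_g(u)\rangle\,e^{-q^j_u(w-v)}\longrightarrow1
\]
locally in measure. So \eqref{formula} gives, for each fixed kernel operator $K$,
\begin{equation}\label{trivial}
\lim_{j\to\infty}\varphi_j(K^*K)=\lim_{\UU}\|K_n1\|_2^2 .
\end{equation}

The functional $\varphi_j$ is positive on $p\Alg p$. Let $\Theta_j$ be the GNS vector of the positive functional $a\mapsto\varphi_j(pap)$ on $\Alg$. Then $p\Theta_j=\Theta_j$. By \eqref{trivial}, $\|\Theta_j\|\to1$ and $\|a_i\Theta_j\|\to0$ for the matrices $a_i$ of Definition~\ref{defT}. We can therefore fix $j$ such that the projection $\zeta$ of $\Theta_j$ onto the constant vectors has norm at least $1/2$.

If $W\in\Alg$ satisfies $W_n^*1=1$ for all $n$, then $W^*\zeta=\zeta$. So $\|\zeta\|^2=\langle W\Theta_j,\zeta\rangle$, and
\begin{equation}\label{lower}
\varphi_j\big((Wp)^*Wp\big)=\|W\Theta_j\|^2\geq\tfrac14 .
\end{equation}
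Note that $j$ does not depend on $W$.

\emph{Condition (ii).} Let $c$ have almost invariant unit sections $\xi^j$, and take $q^j=0$. Put
\[
\Delta_G=\sum_s(1-T_s)^*(1-T_s),\qquad\Delta^c_G=\sum_s(1-T^c_s)^*(1-T^c_s),
\]
and choose $\varepsilon>0$ with $\varepsilon\Delta_G^c\leq1$. Let $W=(1-\varepsilon\Delta_G)^N$, and expand it as $\sum_gf_gT_{g^{-1}}$ with $f_g\in L^\infty(M)$. The same computation gives $(1-\varepsilon\Delta^c_G)^N=\sum_gf_gT^c_{g^{-1}}$.

We have $Wp=\sum_gK^gT_{g^{-1}}$, where $K^g=f_gT_{g^{-1}}pT_g$ is a local kernel operator with $K_n^g1=f_g$. Thus \eqref{formula} and \eqref{lower} give
\[
\|(1-\varepsilon\Delta^c_G)^N\xi^j\|^2=\int\Big\|\sum_gf_g(u)\xi^j_g(u)\Big\|^2du\geq\tfrac14
\]
for all $N$. By the spectral theorem, $\ker\Delta_G^c\neq0$. So $c$ has a non-zero invariant section.

\emph{Condition (iii).} Suppose that $q$ is a non-zero invariant form. By ergodicity, $q_u\neq0$ for almost every $u$. Take the trivial cocycle, $\xi^j=1$ and $q^j=q/j$. Let $W=P_R^*$ with $R\geq1$.

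For large $n$, the rescaled kernel of the local operator $Wp$ is bounded by $CR^{-m}$ and vanishes for $|v|>CR$, where $C$ does not depend on $R$. Substituting $Rv$ and $Rw$ for $v$ and $w$ in \eqref{formula}, we obtain
\[
\tfrac14\leq C^2\int_\Omega\iint_{|v|,|w|\leq C}e^{-R^2q_u(w-v)/j}\,dv\,dw\,du .
\]
A non-zero semidefinite form is positive almost everywhere. So the right-hand side tends to zero as $R\to\infty$, a contradiction.
\end{proof}

\section{Applications and examples}

\subsection{Isometric actions and actions in low dimensions}

\begin{proof}[Proof of Corollary~\ref{negative}]
(1) If $f$ is the equivariant Lipschitz map, then $q_x(v)=|D_xf\,v|^2$ is an invariant form. It is non-zero because $M$ is connected and $f$ is not constant. So (iii) fails.

(2) We follow Zimmer's method of obtaining invariant measurable metrics from property (T) \cite{Zim84}. Assume that the warped cone has geometric property (T). For $m\leq2$, the group $GL_m(\R)$ has the Haagerup property \cite{CCJJV}: it has a separable unitary representation $\sigma$ with almost invariant vectors whose coefficients vanish at infinity. Since $D_xg=1$ almost everywhere on $\Fix(g)$, the formula $c(g,x)=\sigma(D_xg)$ defines a cocycle. It has almost invariant constant unit sections. By (ii), it has a non-zero invariant section $\zeta$.

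Choose a vector $\eta$ with $\langle\eta,\zeta(x)\rangle\neq0$ on a set of positive measure. The functions $f_x(h)=|\langle\sigma(h)\eta,\zeta(x)\rangle|$ belong to $C_0(GL_m(\R))$ and satisfy $f_{gx}(D_xg\,h)=f_x(h)$. Integration against a left Haar measure gives a non-zero invariant form
\[
q_x(v)=\int\big(f_x(h)-\tfrac12\max f_x\big)_+\,|h^{-1}v|^2\,dh .
\]
This contradicts (iii).
\end{proof}

\subsection{Volume-preserving actions}

\begin{proof}[Proof of Corollary~\ref{pmp}]
Since $\mu$ is invariant, each $T^c$ is a unitary representation of $G$. So if $G$ is Kazhdan and the action is ergodic, then (i) and (ii) hold.

Conversely, assume (i) and (ii). The action is then ergodic. Let $\sigma$ be a separable unitary representation of $G$ with almost invariant vectors. By essential freeness, $c(g,x)=\sigma(g)$ is a cocycle. Lemma~\ref{uniform} gives an invariant section $\zeta$ at distance less than $1$ from a constant unit section. Then $\int\zeta\,d\mu$ is a non-zero invariant vector for $\sigma$. Hence $G$ is Kazhdan, and the corollary follows from Theorem~\ref{main}.
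\end{proof}

For affine actions, condition (iii) reduces to linear algebra.

\begin{lem}\label{affine}
Suppose that $\mu$ is invariant and that, in some framing of $TM$, the derivative $D_xg=\rho(g)$ does not depend on $x$. Then (iii) holds if and only if $\rho(G)$ preserves no non-zero positive semidefinite form on $\R^m$.
\end{lem}

\begin{proof}
A form preserved by $\rho(G)$ gives a constant invariant field. Conversely, let $q$ be a non-zero invariant form. Let $\nu_x$ be the Gaussian measure on $(\R^m)^*$ with Fourier transform $e^{-q_x}$. The average of $\nu_x$ over the set $\{x:q_x\neq0\}$ is a $\rho(G)$-invariant probability measure without an atom at $0$. Apply Lemma~\ref{depth}.
\end{proof}

The following consequence extends Theorem~\ref{toyota}(2) to all groups of toral automorphisms.

\begin{cor}
For a finitely generated subgroup $G\leq GL_m(\Z)$, the warped cone of $G\curvearrowright\mathbb T^m$ has geometric property (T) if and only if $G$ is Kazhdan and preserves no non-zero positive semidefinite form on $\R^m$.
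\end{cor}

\begin{proof}
The action is essentially free. If it is not ergodic, there is a finite orbit $O\subseteq(\Z^m)^*\setminus\{0\}$, and $G$ preserves the form $\sum_{\eta\in O}\eta(v)^2$. Now use Corollary~\ref{pmp} and Lemma~\ref{affine}.
\end{proof}

We refer to \cite{Mor} for the arithmetic lattices used below, and for the theorems of Moore and Borel.

\begin{proof}[Proof of Theorem~\ref{examples}(1)]
Let $\Lambda$ be the group of elements of reduced norm one in an order of a central division algebra of degree $3$ over $\Q$. It is a cocompact lattice in $H=SL_3(\R)$, and its elements have rational trace. An element $\lambda\neq1$ does not have eigenvalue $1$, because $\lambda-1$ is invertible in the division algebra.

Let $\tau$ be the Galois involution of $\Q(\sqrt2)$. Then
\[
G=\{g\in SL_3(\Z[\sqrt2]):\tau(g)^{\mathsf T}g=1\}
\]
is also a lattice in $H$. If $g\in G$ has rational trace $a$, then $g^{-1}$ has trace $\tau(a)=a$. The characteristic polynomial of $g$ is then $x^3-ax^2+ax-1$, which vanishes at $1$. Hence no non-trivial element of $G$ is conjugate into $\Lambda$, and $G$ acts freely on $M=H/\Lambda$.

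Give $M$ a metric and a framing that descend from right-invariant ones on $H$. The action preserves volume and has derivative $\operatorname{Ad}(g)$. The group $G$ is Kazhdan, and the action is ergodic by Moore's theorem. By Borel's density theorem, a semidefinite form on $\mathfrak{sl}_3(\R)$ preserved by $G$ is preserved by $H$. Its kernel is an ideal, and it cannot be definite because $H$ is simple and non-compact. So it is zero. Lemma~\ref{affine} and Corollary~\ref{pmp} complete the proof.
\end{proof}

\subsection{A free action of a group without Kazhdan's property (T)}

Popa and Vaes \cite{PV} showed that the linear action of a lattice of $SL_n(\R)$ on $\R^n$ has property (T) for $n\geq4$. We place infinitely many copies of a complex analogue in a closed manifold, and let $\Z$ permute them. We make the action free by using a twisted linear action on a sphere, as in \cite{Uch}. The copies are compactified by a flow on the circle, in the manner of \cite{Stu}.

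Let $H=SL_4(\C)$ and $V=\C^4\setminus\{0\}$. Then $V=H/H_1$, where the stabilizer $H_1\cong SL_3(\C)\ltimes\C^3$ of $e_1$ has property (T) \cite[Section~1.4]{BHV}. Let $\Gamma\leq H$ be the cocompact lattice of elements of reduced norm one in an order of a central division algebra of degree $4$ over $\Q(i)$. As above, no element of $\Gamma\setminus\{1\}$ has eigenvalue $1$. By Moore's theorem, $H_1$ is ergodic on $\Gamma\backslash H$, so $\Gamma$ is ergodic on $V$. Put $G=\Gamma\times\Z$. This group is finitely generated and is not Kazhdan.

By cocompactness, every $\Gamma$-orbit in $V$ contains arbitrarily short and arbitrarily long vectors. By compactness of $S^7$, there is a finite set $F\subseteq\Gamma$ such that each $z\in V$ admits $\gamma_\pm\in F$ with
\[
\log|\gamma_+z|\geq\log|z|+1,\qquad\log|\gamma_-z|\leq\log|z|-1 .
\]
Put $b=4(|F|+2)$ and $\beta=8+\log b$.

The set $E$ of eigenvalues of elements of $\Gamma$ is countable. So we can choose $\alpha\in\R$ such that the spiral $\Sigma=\{e^{(1+i\alpha)r}:r\in\R\}$ meets $E$ only in $1$. We can then choose $\vartheta\in\R$ such that $e^{ij\vartheta}E\cap\Sigma=\emptyset$ for all integers $j\neq0$. Each $z\in V$ is uniquely $e^{(1+i\alpha)r}y$ with $y\in S^7$ and $r=\log|z|$. Thus $GL_4(\C)$ acts smoothly on $V/\Sigma=S^7$. We denote this action by $\gamma\cdot y$.

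Cut the complement of a point in $S^1$ into consecutive arcs, with interiors $I_k$ $(k\in\Z)$ of length proportional to $b^{-|k|}$. Parametrize $I_k$ by $r\in\R$, using $r\mapsto\tanh(\beta r/2)$ followed by the increasing affine bijection $(-1,1)\to I_k$. Let $\phi_\tau$ be the flow that translates $r$ by $\tau$ on every $I_k$ and fixes all other points. Its vector field is $\beta$-Lipschitz on each arc and vanishes at the endpoints, so it is Lipschitz on $S^1$. Let $\kappa$ be the homeomorphism that maps each $I_k$ affinely onto $I_{k+1}$, preserving orientation. It is bi-Lipschitz and commutes with the flow. We obtain a Lipschitz action of $G$ on $M=S^7\times S^1$ by
\[
(\gamma,j)(y,u)=\big((e^{ij\vartheta}\gamma)\cdot y,\;\kappa^j\phi_{\log|\gamma y|}(u)\big).
\]
If $(\gamma,j)$ has a fixed point, then $e^{ij\vartheta}\gamma$ has an eigenvalue in $\Sigma$. This forces $j=0$, and then $\gamma=1$. So the action is free.

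The map $(y,r,k)\mapsto(e^{-ik\vartheta}e^{(1+i\alpha)r}y,k)$ identifies the conull open set $S^7\times\bigcup_kI_k$ smoothly with $V\times\Z$. There the action is $(\gamma,j)(z,k)=(\gamma z,k+j)$, so it is ergodic. It preserves the product $\lambda$ of Lebesgue measure and counting measure. Up to a bounded factor, $\mu$ equals $w\lambda$, where
\[
w(z,k)=b^{-|k|}e^{-\beta|r|-8r},\qquad r=\log|z| .
\]
Let $r_0=\max\{|\log|\gamma y||:\gamma\in F,\ y\in S^7\}$ and $M_0=\{k=0,\ |r|\leq r_0\}$.

\begin{lem}\label{hardy}
For every $f\in L^2(M,\mu)$,
\[
\|f\|_2^2\leq C\int_{M_0}|f|^2\,d\mu+C\sum_{s\in S}\|T_sf-f\|_2^2 .
\]
\end{lem}

\begin{proof}
Define a measurable map $\Phi$ on the complement of $M_0$ as follows. If $r>r_0$, apply $\gamma_-$. If $r<-r_0$, apply $\gamma_+$. Otherwise, move $k$ one step towards $0$. In the first two cases, $r$ moves towards $0$ by at least $1$ and keeps its sign. In all cases, $w\circ\Phi\geq bw$. The map $\Phi$ is pieced together from at most $|F|+2$ elements of $G$, and these preserve $\lambda$. Hence
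\[
\int_{M\setminus M_0}|f\circ\Phi|^2w\,d\lambda\leq\frac{|F|+2}{b}\int|f|^2w\,d\lambda=\frac14\int|f|^2w\,d\lambda .
\]
In the norm of $L^2(w\lambda)$, this gives
\[
\|f\|\leq\|1_{M_0}f\|+\|1_{M\setminus M_0}(f-f\circ\Phi)\|+\tfrac12\|f\| .
\]
The middle term is at most $C\sum_s\|T_sf-f\|_2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples}(2)]
We first prove \eqref{cocyclegap} for this action. Let $c$ be a cocycle, let $\xi$ be a section, and put $\mathcal E=\sum_s\|T_s^c\xi-\xi\|^2$. Restrict both to the $\Gamma$-space $V=V\times\{0\}$.

Let $Y\subseteq H$ be a relatively compact Borel fundamental domain for the left action of $\Gamma$. Consider the Hilbert space of measurable maps $f:H\to\KK$ with $f(\gamma h)=c(\gamma,he_1)f(h)$, normed by $\|f\|^2=\int_Y\|f(h)\|^2\,dh$. Right translation is a unitary representation of $H_1$ on this space. It is measurable, and hence strongly continuous. Its invariant vectors have the form $\zeta(he_1)$, where $\zeta$ is a $\Gamma$-invariant section on $V$.

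Let $f$ be the element that equals $\xi(he_1)$ on $Y$. A compact set $Y'\subseteq H$ is covered by finitely many translates $\gamma Y$. Also, the image of Haar measure on $Y$ under $h\mapsto he_1$ is at most a multiple of $\mu$. Therefore
\begin{equation}\label{induced}
\int_{Y'}\|f(h)-\xi(he_1)\|^2\,dh\leq\sum_\gamma\int_Y\|c(\gamma,he_1)\xi(he_1)-\xi(\gamma he_1)\|^2\,dh\leq C_{Y'}\mathcal E .
\end{equation}
Let $Q$ be a compact Kazhdan set of $H_1$. For $h\in Y$ and $l\in Q$, we have $f(h)=\xi(hle_1)$. So \eqref{induced} with $Y'=\overline YQ$ shows that every $l\in Q$ moves $f$ by at most $C\mathcal E^{1/2}$. By property (T), $f$ lies within $C\mathcal E^{1/2}$ of an invariant vector $\zeta(he_1)$.

Now choose $Y'$ so large that the image of its Haar measure dominates a positive multiple of $\mu|_{M_0}$. A second use of \eqref{induced} gives $\int_{M_0}\|\xi-\zeta\|^2\,d\mu\leq C\mathcal E$. The section $\zeta$ extends uniquely to a $G$-invariant section on $V\times\Z$, whose pointwise norm is constant by ergodicity. Lemma~\ref{hardy}, applied to $x\mapsto\|\xi(x)-\zeta(x)\|$, now gives \eqref{cocyclegap}. This proves (ii). The case of the trivial cocycle proves (i).

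It remains to check (iii). Let $q$ be an invariant form, restricted to $V\times\{0\}$. Then $\widetilde q(h)=q_{he_1}\circ h$ defines a measurable map from $\Gamma\backslash H$ to real quadratic forms on $\C^4$. It satisfies $\widetilde q(hl)=\widetilde q(h)\circ l$ for $l\in H_1$. If $l$ is unipotent, then $\widetilde q(h)\circ l^j$ is a polynomial in $j$. By Poincar\'e recurrence, for almost every $h$ it returns to a bounded set infinitely often, and so it is constant. Countably many unipotent elements generate a dense subgroup of $H_1$. Hence $\widetilde q(h)$ is $H_1$-invariant for almost every $h$. But $H_1$ is transitive on $\C^4\setminus\C e_1$, so $\widetilde q(h)=0$. Thus $q$ vanishes on $V\times\{0\}$, and by invariance it vanishes almost everywhere on $M$. Theorem~\ref{main} completes the proof.
\end{proof}

\end{document}
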